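\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{tcolorbox}
\newtcolorbox{mybox}{colback=gray!25!white,colframe=gray!25!white}

\begin{document}

\title{From Matchings to Paths: A Simple $11/6$-Approximation against the Cut LP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Matchings to Paths}
\institute{}
\maketitle

\begin{abstract}
Bamas, Drygala and Svensson showed that the cut LP of the Matching Augmentation Problem can be rounded within a factor $2-c$, for a tiny constant $c>0$. Alimi and M\"omke recently lowered this factor to $3/2$. Both results need the free edges to form a matching.

We remove this hypothesis. We give a greedy algorithm, guided by an extreme point of the cut LP, that returns a solution of cost at most $11/6$ times the LP value when the free edges form arbitrary disjoint paths. The best published ratio for this Path Augmentation Problem was $1.9412$, and it held only against the integral optimum. For an arbitrary forest of free edges, the same algorithm is within $39/20$ of the LP. For matchings, our ratio does not improve on $3/2$.
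\end{abstract}

\section{Introduction}

A basic task in survivable network design is to find a cheapest 2-edge-connected spanning subgraph. The factor 2 has long been known for this problem \cite{KV94,Jain}, and much of the work on improving it concerns instances in which every edge costs 0 or 1. We call the edges of cost 0 \emph{light} and those of cost 1 \emph{links}. After contracting cycles of light edges, we may assume that the light edges form a forest $F$. The \emph{Forest Augmentation Problem} (FAP) asks for a smallest set of links whose union with $F$ is 2-edge-connected. It is called the Tree, Path or Matching Augmentation Problem (TAP, PAP, MAP) when $F$ is a spanning tree, a set of vertex-disjoint paths, or a matching.

Let $V$ be the set of nodes and $E$ the set of links. For $S\subseteq V$, let $\delta(S)$ be the set of links with exactly one endpoint in $S$, and let $d_F(S)$ be the number of light edges with this property. The natural relaxation of FAP is the cut LP:
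\begin{align*}
LP(G,F):\quad &\min\ x(E)\\
&x(\delta(S))+d_F(S)\ge 2 &&\text{for all } \emptyset\subsetneq S\subsetneq V,\\
&0\le x_e\le 1 &&\text{for all } e\in E.
\end{align*}

For MAP, Bamas, Drygala and Svensson \cite{BDS} rounded this LP within a factor $2-c$, where $c$ is about $10^{-9}$. Alimi and M\"omke improved the analysis of that algorithm to $59/33$ \cite{AM1}. They then reached $3/2$ with a different algorithm \cite{AM2}, which also beats the earlier ratio $13/8$ against the integral optimum \cite{GHM}. The analyses in \cite{BDS,AM1} extend to PAP when the LP value equals the number of paths. In that case the support of the LP solution avoids the inner nodes of the paths, so the instance is a MAP instance in disguise.

For TAP, the integrality gap of the cut LP is at least $3/2$ \cite{CKKK}. It is at most $28/15$ by a result of Nutov \cite{Nutov}, and a recent preprint gives $1.86$ even for weighted links \cite{WTAP}. For general PAP and FAP, the published guarantees below 2 compare against the integral optimum. Grandoni, Jabal Ameli and Traub \cite{GJT} obtained $1.9913$ for PAP and $1.9973$ for FAP, and Hommelsheim \cite{Hom} improved these to $1.9412$ and $1.9955$. Whether a guarantee against the cut LP holds beyond matchings is a question raised in \cite{BDS}.

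\subsection{Our results}

Our algorithm repeatedly \emph{buys} a set of links. This means that it makes them light and contracts every 2-edge-connected component of the light edges. The light edges then form a forest again. Links that become loops are discarded, and the other links keep their LP values.

We need some terminology for the current forest $F$. The \emph{demand} of a node $v$ is $d(v)=\max\{0,2-\deg_F(v)\}$. Nodes of positive demand, that is, leaves and isolated nodes, are \emph{terminals}. We write $\ell=\sum_v d(v)$ for the total demand.

Two leaves of the same tree are \emph{mates} if at most one light edge leaves the path between them. If exactly one does, we call them \emph{twins}. If none does, they are the two ends of a path component. A link is \emph{safe} if it joins two terminals that are not mates. Finally, we put
\[
\rho(S)=d_F(S)+\sum_{v\in S}\min\{d(v),\,|\delta(v)\cap\delta(S)|\},
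\]
and we call a nonempty set $S\subseteq V$ \emph{closed} if $\rho(S)\le 1$. The set $V$ is always closed.

\begin{mybox}
\textbf{The greedy rounding algorithm.} Compute an optimal extreme point $x$ of $LP(G,F)$ and delete the links of value zero. While more than one node remains, apply the first rule that is applicable.
\begin{enumerate}
\item If there is a safe link, buy one of largest value $x_e$.
\item If the links between two twins have total value at least $1/2$, or the links between the ends of a path component have total value at least $1$, buy one of these links.
\item Find an inclusion-minimal closed set $S$, and buy the links given by Lemma~\ref{lem:cover}, which make $S$ 2-edge-connected.
\end{enumerate}
\end{mybox}

\begin{theorem}\label{thm:main}
The greedy rounding algorithm runs in polynomial time and returns a feasible solution. If $F$ consists of vertex-disjoint paths, the cost of this solution is at most $\frac{11}{6}x(E)$. For an arbitrary forest $F$, the cost is at most $\frac{39}{20}x(E)$.
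\end{theorem}

In particular, the integrality gap of the cut LP for PAP is at most $11/6\approx1.833$. Theorem~\ref{thm:main} strengthens the main theorem of \cite{BDS} in both its hypothesis and its constant, and it improves both ratios of \cite{Hom}. It does not extend the factor $3/2$ of \cite{AM2} to the larger classes, and that factor remains the best worst-case ratio for matchings.

The proof goes through an additive bound. Let the \emph{first phase} be the part of the execution before the first moment at which no link is safe. Let $N$ be the set of links bought in this phase. We call these links \emph{picks}.

\begin{theorem}\label{thm:additive}
On every FAP instance, the algorithm buys at most
\[
x(E)+\frac{\ell}{2}-1-x(N)
\]
links, where $\ell$ is the total demand of the input forest.
\end{theorem}

For a MAP instance with $k$ light components, this bound is at most $x(E)+k-1$. It is therefore below $\frac32x(E)$ whenever $x(E)\ge 2k$. The term $\ell/2-1$ cannot be decreased for general forests. To see this, take $j$ claws $K_{1,3}$ and glue them at their leaves into a chain, so that $\ell=j+2$. In each claw, join the three former leaves by a triangle of links. Each claw needs two links, while the LP pays $3/2$ for it. The optimum thus exceeds the LP value by $j/2=\ell/2-1$.

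\subsection{Our techniques}

The analysis uses the potential $x(E)+\ell/2$, which is initially at most $2x(E)$. We first show that every rule is paid for by a decrease in this potential. A safe link lowers the demand by two, which pays for the link, so its LP value is a pure gain. When no link is safe, the terminals share little LP value with one another. Inside a minimal closed set, each unit of demand can then be served by a single link, and the LP value inside the set pays for these links.

To go below 2, we show that the gain $x(N)$ is a constant fraction of $\ell$, unless the LP value is well above $\ell/2$. A pick destroys safe links of bounded total value, and none of them has a larger value than the pick. So a pick of small value either destroys little value or destroys many links. The second case cannot occur often, because an extreme point has few fractional links between terminals.

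Several ingredients come from earlier work. Giving priority to large LP values and exploiting the sparsity of extreme points are the ideas behind \cite{BDS,AM1}. Closed sets are a forest version of the leaf-closed subtrees used for TAP \cite{Nag,EFKN}, and credits on leaves and the special role of twins are also familiar from that literature. Lemma~\ref{lem:cover} takes the rooted, directed view of 2-edge-connectivity from \cite{KV94}. Buying a matching on the leaves is a main step in \cite{GJT,Hom}.

\section{The Analysis of the Greedy Rounding Algorithm}

After the preliminaries in Section~\ref{sec:prelim}, we prove Theorem~\ref{thm:additive} in Section~\ref{sec:potential}. In Section~\ref{sec:gain} we bound $x(N)$ from below, first for paths and then for forests.

\subsection{Preliminaries}\label{sec:prelim}

We write $E[S]$ for the set of links with both endpoints in $S$. Since $x\le1$, buying links keeps $x$ feasible for the remaining instance. In particular, as long as there are at least two nodes, every node $v$ satisfies $x(\delta(v))\ge d(v)$ and has at least $d(v)$ incident links.

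Consider a leaf in a tree that is not a path, and walk from it to the first node of degree at least three. Two such leaves are mates exactly when they reach the same node and this node has degree three. The mate relation therefore partitions the terminals into \emph{classes}. A class with more than one member is of one of three kinds:
\begin{itemize}
\item two twins in a tree with at least four leaves;
\item the two ends of a path component;
\item the three leaves, which are pairwise twins, of a tree with exactly three leaves.
\end{itemize}
For such a class $C$, let $Y_C$ be the node set of the smallest subtree containing $C$. These sets are pairwise disjoint.

We use the following standard fact about extreme points \cite{CFN,Jain}; see also \cite{BDS}. A link $e$ is \emph{fractional} if $0<x_e<1$.

\begin{lemma}\label{lem:laminar}
If $x$ is an extreme point of $LP(G,F)$, there is a laminar family $\mathcal L$ of sets $S$ with $x(\delta(S))+d_F(S)=2$ such that the incidence vectors of the cuts $\delta(S)$, $S\in\mathcal L$, restricted to the fractional links, span the space indexed by the fractional links.
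\end{lemma}

Consequently, no two fractional links of the input are parallel. Moreover, at most $2\ell$ fractional links of the input join two terminals. Indeed, on these links the vector of $\delta(S)$ depends only on the terminals in $S$, and a laminar family on at most $\ell$ terminals has fewer than $2\ell$ nonempty members.

\subsection{Paying for the three rules}\label{sec:potential}

We first describe Rule 3. Let $S$ be an inclusion-minimal closed set. Every single node has $\rho\ge2$, so $|S|\ge2$. We choose a \emph{root} $r\in S$ as follows. If $\rho(S)=1$, let $r$ be the node of $S$ at the light edge or link that contributes to $\rho(S)$. If $\rho(S)=0$, let $r$ be any terminal in $S$. Let $U$ be the set of terminals in $S\setminus\{r\}$, and put $t=\sum_{v\in U}d(v)$. These choices ensure three properties:
\begin{itemize}
\item every link incident to $U$ lies in $E[S]$;
\item a light edge can leave $S$ only at $r$;
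\item $d_F(S)+d(r)\ge1$.
\end{itemize}

\begin{lemma}\label{lem:cover}
One can find in polynomial time a set $A\subseteq E[S]$ of at most $t$ links such that $A$, together with the light edges inside $S$, makes $S$ 2-edge-connected.
\end{lemma}

\begin{proof}
Give each $v\in U$ a list $L_v$, initially $\delta(v)$. For nonempty $X\subseteq S\setminus\{r\}$, put
\[
\rho_L(X)=d_F(X)+\sum_{v\in X\cap U}\min\{d(v),\,|L_v\cap\delta(X)|\}.
\]
Each summand is a submodular function of $X$, taking the term of $v$ to be zero when $v\notin X$. Initially $\rho_L(X)=\rho(X)\ge2$, by the minimality of $S$. We show that any list with $|L_v|>d(v)$ can be shortened while keeping $\rho_L\ge2$.

For $X\ni v$, write $n(X)=|L_v\cap\delta(X)|$. Call $X$ \emph{critical} if $v\in X\subseteq S\setminus\{r\}$, $\rho_L(X)=2$ and $n(X)\le d(v)$. We may delete from $L_v$ any link that leaves no critical set. If there is no critical set, we are done.

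Let $X$ and $X'$ be critical. Submodularity and $\rho_L\ge2$ give $\rho_L(X\cap X')=\rho_L(X\cup X')=2$. Hence every summand satisfies its submodular inequality with equality. For the term of $v$, this reads
\begin{align*}
\min\{d(v),n(X\cap X')\}+\min\{d(v),n(X\cup X')\}&=n(X)+n(X')\\
&=n(X\cap X')+n(X\cup X').
\end{align*}
So $n(X\cap X')\le d(v)$, and $X\cap X'$ is critical. There is thus a smallest critical set. At most $d(v)$ links of $L_v$ leave it, so some link of $L_v$ lies inside it. This link leaves no critical set, and we delete it.

In the end $|L_v|\le d(v)$ for all $v\in U$. Let $A=\bigcup_v L_v$. The edges counted by $\rho_L(X)$ are distinct, cross the cut of $X$, and lie inside $S$. So every cut of $S$ is crossed at least twice. Each deletion can be tested by submodular function minimization. \qed
\end{proof}

The function $\rho$ is submodular for the same reason, so a minimal closed set can also be found in polynomial time. Every rule buys at least one link, and the algorithm stops when all nodes have been contracted. It therefore returns a feasible solution in polynomial time.

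\begin{proof}[of Theorem~\ref{thm:additive}]
Let $\Phi=x(E)+\ell/2$, evaluated on the current instance. At the end there is one isolated node and no link, so $\Phi=1$. It suffices to show that each rule decreases $\Phi$ by at least the number of links it buys, and that Rule 1 decreases it by a further $x_e$.

\emph{Rule 1.} If the safe link $e$ joins two trees, the demand of each endpoint drops by one. Otherwise $e$ joins two leaves of one tree, and the path between them is contracted to a node of degree at least two. In both cases $\ell$ drops by two, and $\Phi$ drops by at least $1+x_e$.

\emph{Rule 2.} All links between the two mates disappear. For twins, $\ell$ also drops by one. For the ends of a path, $\ell$ is unchanged. In both cases $\Phi$ drops by at least one.

\emph{Rule 3.} The set $S$ becomes a node of demand $2-d_F(S)$. So $\Phi$ drops by $x(E[S])+(t+d(r)-2+d_F(S))/2$. Since we buy at most $t$ links, we must show that
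\begin{equation}\label{eq:goal}
x(E[S])\ \ge\ \frac t2+\frac{2-d_F(S)-d(r)}{2}.
\end{equation}
All links at $U$ lie in $E[S]$, which gives $x(E[S])\ge t-x(E[U])$. As Rule 1 does not apply, every link in $E[U]$ joins two mates. As Rule 2 does not apply, every class $C$ meeting $U$ satisfies
\[
x(E[C\cap U])\le \frac{|C\cap U|}{2}.
\]
If $C\cap U$ is a single node or a pair of twins, the right side can be replaced by $(|C\cap U|-1)/2$. In particular, $x(E[S])\ge t/2$.

If $r$ has no light edge inside $S$, then $d(r)=2-d_F(S)$, and \eqref{eq:goal} follows. Otherwise, the tree of $F[S]$ containing $r$ has a leaf $w\ne r$. This node is a leaf of $F$, so $w\in U$. The tree of $F$ containing $w$ also has a leaf outside $U$. This is $r$ itself if $d_F(S)=0$, and a leaf outside $S$ if $d_F(S)=1$. Hence the class of $w$ meets $U$ in a single node or a pair of twins, and $x(E[S])\ge(t+1)/2$. Since $d_F(S)+d(r)\ge1$, we again obtain \eqref{eq:goal}. \qed
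\end{proof}

\subsection{The gain of the first phase}\label{sec:gain}

From now on, terminals, demands, mates and safe links refer to the input instance unless we say otherwise. Let $T$ be the set of terminals and $I=V\setminus T$. Define the \emph{surplus} of a node by $s(v)=x(\delta(v))-d(v)\ge0$, and put $s=s(V)$. Then $x(E)=(\ell+s)/2$, and Theorem~\ref{thm:additive} bounds the cost of the solution by
\begin{equation}\label{eq:cost}
\ell+\frac s2-1-x(N).
\end{equation}
If $\ell\le3$, then $\ell/2-1\le\ell/6\le x(E)/3$, and the cost is at most $\frac43x(E)$. We may therefore assume $\ell\ge4$. In particular, $Y_C\neq V$ for every class $C$.

The first phase creates no new terminals. Two mates remain mates throughout it, because a pick cannot close a cycle through the path between them. So every pick is safe in the input. A terminal $v$ lies on at most $d(v)$ picks, and it stops being a terminal exactly when it lies on $d(v)$ of them.

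Call a vector $y$ on the links of $E[T]$ \emph{admissible} if $0\le y\le x$, $y_e=x_e$ for all $e\in N$, and $y(\delta(v))\le d(v)$ for all $v\in T$. Suppose a vector satisfies only the first two conditions. We can make it admissible by lowering it on links outside $N$, by at most $s(v)$ at each terminal $v$. We call this operation \emph{trimming}. It removes total weight at most $s(T)$.

For an admissible $y$, let $m(v)$ be the $y$-weight of the links between $v$ and its mates. The next lemma charges each safe link to the picks that destroyed it. A link may be split into fractions. A fraction $\theta$ of a link $f$ has weight $\theta y_f$ and counts as $\theta$ links.

\begin{lemma}\label{lem:charge}
Let $y$ be admissible. The safe links can be distributed among the picks so that each pick $e$ receives only links $f$ with $x_f\le x_e$, and these consist of
\begin{enumerate}
\item[(i)] the link $e$ itself;
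\item[(ii)] for each endpoint $w$ of $e$, fractions of links at $w$, of total weight at most $1-m(w)-x_e$;
\item[(iii)] links among the members of one set of at most three terminals. If $F$ consists of paths, this set has at most two members.
\end{enumerate}
\end{lemma}

\begin{proof}
Each pick receives itself. For any other safe link $f$, consider the first pick $e$ after which $f$ is not safe in the current forest. Since $f$ was available up to then, its value is at most that of $e$ and of every earlier pick. There are two cases.

Suppose first that an endpoint $w$ of $f$ has stopped being a terminal. Then all $d(w)$ picks at $w$ have been made. Since $m(w)=0$ when $d(w)=2$, the safe links at $w$ other than picks have total weight at most
\[
d(w)-m(w)-\sum_{e'\in N\cap\delta(w)}x_{e'}=\sum_{e'\in N\cap\delta(w)}\bigl(1-m(w)-x_{e'}\bigr).
\]
The terms on the right are nonnegative. We split $f$ among the picks at $w$ in proportion to these terms, or evenly if they all vanish. This gives (ii).

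Otherwise, the endpoints of $f$ have just become mates, and we give $f$ to $e$. The path between two new mates must contain the edge $e$ if $e$ joined two trees, and the newly contracted node otherwise. The sets $Y_C$ of the new forest are disjoint, so all new pairs of mates lie in a single class. If $F$ consists of paths, every pick joins the ends of two different paths. The forest then remains a set of paths, and its classes have at most two members. This gives (iii). \qed
\end{proof}

If $x_e<1$, all links received by $e$ are fractional. In that case no two of them are parallel, so (iii) consists of at most three links, and of at most one if $F$ consists of paths.

\subsubsection{Suppose that $F$ consists of paths.}

Let $k=\ell/2$ be the number of paths, counting isolated nodes. Here the bound of $2\ell=4k$ fractional links can be lowered to $3k$, once we set aside some links whose value is bounded by the surplus. For matchings, a similar bound follows from the rank theorem of \cite{AM1}. The proof of the following lemma is in Appendix~\ref{sec:appendix}.

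\begin{lemma}\label{lem:rank}
There is a set $R$ of safe links that contains at most $3k$ fractional links and satisfies $x(R)\ge k-s(I)$.
\end{lemma}

Start from the vector that equals $x$ on $R\cup N$ and is zero elsewhere, and trim it to an admissible vector $y$. Then
\[
y(R)\ge k-s(I)-s(T)=k-s.
\]
Apply Lemma~\ref{lem:charge}. For a pick $e$, let $W_e$ be the weight of the links of $R$ that it receives, and let $n_e$ be the number of fractional links among them. We claim that
\begin{equation}\label{eq:pathpick}
x_e+\frac{n_e}{18}\ \ge\ \frac{W_e}{3}.
\end{equation}

If $x_e=1$, then the links in (ii) have weight zero and those in (iii) have weight at most two. So $W_e\le3$, and \eqref{eq:pathpick} holds. If $x_e<1$, then
\[
W_e\le x_e+2(1-x_e)+x_e=2\qquad\text{and}\qquad n_e\ge W_e/x_e.
\]
By the inequality of arithmetic and geometric means,
\[
x_e+\frac{W_e}{18x_e}\ \ge\ \frac{\sqrt{2W_e}}{3}\ \ge\ \frac{W_e}{3}.
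\]

Summing \eqref{eq:pathpick} over all picks gives
\[
x(N)\ \ge\ \frac{y(R)}{3}-\frac{3k}{18}\ \ge\ \frac k6-\frac s3.
\]
By \eqref{eq:cost}, the cost of the solution is at most
\[
\frac{11}{6}k+\frac56 s\ \le\ \frac{11}{6}\Bigl(k+\frac s2\Bigr)=\frac{11}{6}\,x(E).
\]
This proves the first guarantee of Theorem~\ref{thm:main}.

\subsubsection{Suppose that $F$ is an arbitrary forest.}

The new difficulty is that links between twins, which are never picked, may carry much of the LP value. We bound their value by the cut constraints and shift their charge to the safe links at the same leaves.

Let $C$ be a class with at least two members, and put $z_C=x(E[C])$. Summing degrees over $Y_C$ gives
\[
|C|+s(Y_C)\ \ge\ 2z_C+x(\delta(Y_C))\ \ge\ 2z_C+2-d_F(Y_C).
\]
Each of the three kinds of classes has $|C|+d_F(Y_C)\le3$. Therefore
\begin{equation}\label{eq:class}
z_C\le\frac{1+s(Y_C)}{2}.
\end{equation}

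Start with $y=x$ on $E[T]$. If $z_C\ge1$, set $y$ to zero on $E[C]$. If $1/2<z_C<1$, scale $y$ on $E[C]$ to total weight $1/2$. By \eqref{eq:class}, either change removes weight at most $s(Y_C)$. Finally, trim $y$.

The resulting vector is admissible and has $m(v)\le1/2$ for all $v\in T$. Every class on which $y$ is positive has weight at most $1/2$ and contains a fractional link. Hence
\begin{equation}\label{eq:mates}
\sum_{v\in T}m(v)\le n_0,
\end{equation}
where $n_0$ is the number of fractional links between mates. Before the changes, the sum $\sum_{v\in T}(d(v)-y(\delta(v)))$ was at most $s(I)-s(T)$. We removed weight at most $s+s(T)$, so now
\begin{equation}\label{eq:slack}
\sum_{v\in T}\bigl(d(v)-y(\delta(v))\bigr)\le 3s.
\end{equation}

We fix the parameters
\[
\lambda=\frac{5}{320},\qquad a=\frac{18}{320},\qquad b=2a-\lambda=\frac{31}{320}.
\]
For a terminal $v$, put $q_v=(a-\lambda m(v))/(1-m(v))$. Since $m(v)\le1/2$, we have $a\le q_v\le b$. Also, $a\,d(v)=\lambda m(v)+q_v(d(v)-m(v))$. Give each safe link $f=vw$ the \emph{price} $(q_v+q_w)y_f$, and let $\Pi$ be the sum of all prices. Summing over the terminals and using \eqref{eq:mates} and \eqref{eq:slack}, we get
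\begin{equation}\label{eq:prices}
a\ell\ \le\ \lambda n_0+\Pi+3bs.
\end{equation}

Apply Lemma~\ref{lem:charge} to $y$. Let $\Pi_e$ be the total price, and $n_e$ the number of fractional links, received by the pick $e$.

\begin{claim}
Every pick $e$ satisfies $\Pi_e-\lambda n_e\le x_e$.
\end{claim}

\begin{proof}
If $x_e=1$, then the links in (ii) have weight zero and those in (iii) have weight at most three. So $\Pi_e\le 4\cdot 2b<1$.

Now let $\tau=x_e<1$. Every received link is fractional and has price at most $2b\tau$. If $2b\tau\le\lambda$, the claim follows at once, so assume $2b\tau>\lambda$. The links in (iii) then contribute at most $3(2b\tau-\lambda)$ to $\Pi_e-\lambda n_e$.

Fix an endpoint $w$ of $e$, and let $p\le1-m(w)-\tau$ be the weight that $e$ receives at $w$ under (ii). These links have price at most $(q_w+b)p$, and their number is at least $p/\tau$. To their contribution we add $q_w\tau-\lambda/2$, the share of $w$ in $e$ itself, and half of the bound for (iii). The total is at most
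\[
\Bigl(q_w+b-\frac\lambda\tau\Bigr)(\tau+p)+2b\tau-\lambda .
\]
It suffices to show that this is at most $\tau/2$. Since $1/2-2b=49/160$, we need
\begin{equation}\label{eq:side}
\Bigl(q_w+b-\frac\lambda\tau\Bigr)(\tau+p)\ \le\ \lambda+\frac{49}{160}\,\tau .
\end{equation}

If the first factor on the left is not positive, this is clear. Otherwise the left side is at most
\[
a-\lambda m(w)+(1-m(w))\Bigl(b-\frac\lambda\tau\Bigr).
\]
This expression is linear in $m(w)\in[0,1/2]$, so we only need to check the two endpoints. There it equals $a+b-\lambda/\tau$ and $b-\lambda/(2\tau)$, respectively. For these two values, \eqref{eq:side} follows from
\begin{align*}
\frac{49}{160}\,\tau+\frac{\lambda}{\tau}&\ \ge\ \sqrt{\frac{49}{2560}}\ >\ 0.138\ >\ \frac{44}{320}=a+b-\lambda,\\
\frac{49}{160}\,\tau+\frac{\lambda}{2\tau}&\ \ge\ \sqrt{\frac{49}{5120}}\ >\ 0.097\ >\ \frac{26}{320}=b-\lambda.
\end{align*}
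\qed
\end{proof}

At most $2\ell$ fractional links join two terminals, so $n_0+\sum_{e\in N}n_e\le2\ell$. The claim and \eqref{eq:prices} now give
\[
x(N)\ \ge\ (a-2\lambda)\ell-3bs\ \ge\ \frac{\ell}{40}-\frac{3}{10}s.
\]
By \eqref{eq:cost}, the cost of the solution is at most
\[
\frac{39}{40}\ell+\frac45 s\ \le\ \frac{39}{20}\cdot\frac{\ell+s}{2}=\frac{39}{20}\,x(E).
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

A greedy rule on an extreme point rounds the cut LP within $11/6$ for paths and within $39/20$ for forests. The natural goal is the factor $3/2$ for every forest. It would match the guarantee for matchings \cite{AM2}, and it would be optimal by the lower bound for trees \cite{CKKK}. We were not able to prove this, even for paths. Nor were we able to go below $3/2$ for matchings, where the integrality gap lies between $42/31$ and $3/2$ \cite{AM2}.

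Our analysis counts only the gain of the first phase. Later applications of Rule 1, and most applications of Rule 3, also decrease the potential by more than they spend. Accounting for these gains may lead to better constants for the same algorithm.

\appendix
\section{Deferred proofs}\label{sec:appendix}

\begin{proof}[of Lemma~\ref{lem:rank}]
Let $\mathcal L$ be the family from Lemma~\ref{lem:laminar}. For $S\in\mathcal L$, let $S^\circ$ be the union of the paths that lie entirely in $S$. If $d_F(S)=1$, then $S\setminus S^\circ$ is a proper initial segment of one path, starting at a leaf $v$. If in addition $S^\circ\ne\emptyset$, we call $S$ a \emph{$v$-set}.

The $v$-sets all contain $v$, so they form a chain. If this chain is nonempty, let $S_v$ be its smallest member, and \emph{mark} the safe links at $v$ that leave $S_v$. Let $R$ be the set of unmarked safe links.

\smallskip\noindent\emph{The number of fractional links.}
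Let $\chi(S)$ be the incidence vector of $\delta(S)$ on the fractional links of $R$. By Lemma~\ref{lem:laminar}, the vectors $\chi(S)$ with $S\in\mathcal L$ span the space indexed by these links. We list the possibilities for $S\in\mathcal L$.
\begin{itemize}
\item If $d_F(S)=2$, then $x(\delta(S))=0$, so $\chi(S)=0$.
\item If $d_F(S)=0$, then $\chi(S)=\chi(S^\circ)$.
\item If $d_F(S)=1$ and $S^\circ=\emptyset$, then $\chi(S)=\chi(\{v\})$ for a leaf $v$.
\item If $S$ is a $v$-set, then every link of $R$ at $v$ ends in $S_v^\circ\subseteq S^\circ$. So $\chi(S)=\chi(S^\circ)-\chi(\{v\})$.
\end{itemize}
The sets $S^\circ$ form a laminar family on the $k$ paths, so at most $k-1$ of them contain two or more paths. If $S^\circ$ is a single path, then $\chi(S^\circ)$ is the sum of the vectors of its terminals, because no link of $R$ joins the two ends of a path. There are at most $2k$ terminals. The space therefore has dimension at most $3k$.

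\smallskip\noindent\emph{The value of $R$.}
Call a link \emph{closing} if it joins the two ends of a path. We show that for every path $P$, its closing links and the links marked at its ends have total value at most $s(P)/2$.

Suppose that $S_v$ exists for an end $v$ of $P$. Put $Q=S_v\setminus S_v^\circ$. Let $\alpha$ be the value of the links between $Q$ and $S_v^\circ$, and let $\beta$ be the value of the links between $Q$ and $V\setminus S_v$. Since $x(\delta(S_v))=1$, the cut constraint of $S_v^\circ$ gives
\[
2\ \le\ x(\delta(S_v^\circ))=1-\beta+\alpha.
\]
Summing degrees over $Q$ gives $\alpha+\beta\le1+s(Q)$. Together, these inequalities imply $\beta\le s(Q)/2$. The value $\beta$ includes the closing links of $P$ and the links marked at $v$.

If $S_{v'}$ also exists for the other end $v'$ of $P$, then neither of $S_v$ and $S_{v'}$ contains the other. By laminarity they are disjoint, so the two bounds add up to at most $s(P)/2$.

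If neither set exists, no link is marked at an end of $P$. Let $z$ be the value of the closing links of $P$. As $k\ge2$, we have $2+s(P)\ge2z+x(\delta(P))\ge2z+2$, and again $z\le s(P)/2$.

Summing over all paths, the closing and marked links have total value at most $s/2$. Every other link of $E[T]$ belongs to $R$. Summing degrees over $T$ gives $2x(E[T])\ge2k+s(T)-s(I)$. Therefore
\[
x(R)\ \ge\ k+\frac{s(T)-s(I)}{2}-\frac s2\ =\ k-s(I).
\]
\qed
\end{proof}

\end{document}
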